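\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\disk}{\mathsf{Disk}}
\newcommand{\mfld}{\mathsf{Mfld}}
\newcommand{\snglr}{\mathsf{Snglr}}
\newcommand{\bsc}{\mathsf{Bsc}}
\newcommand{\sbar}{\mathsf{Bar}}
\newcommand{\exit}{\mathsf{Exit}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\ot}{\otimes}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cP{\mathcal P}
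\def\EE{\mathbb E}\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\sD{\mathsf D}\def\bH{\mathbf H}\def\fb{\mathfrak b}

\begin{document}

\title{Topological singular manifolds \\ and factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala, Francis, and Tanaka characterized the factorization homology of conically smooth stratified spaces by axioms of Eilenberg--Steenrod type. We prove this characterization with no smoothness hypothesis. It holds for Siebenmann's locally cone-like spaces, with any tangential structure, and for any target which has geometric realizations and sequential colimits compatible with its tensor product. The strata of these spaces need not have tubular neighborhoods, and a compact example need not have a finite handle presentation. We show that each such space is nevertheless generated from its local models by collar-gluings and increasing unions. We also show that excision alone determines the values of a theory on compact spaces, and that every conically smooth homology theory extends uniquely to the topological setting.
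\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this work, we classify the homology theories for topological manifolds with cone-like singularities. A homology theory here is a symmetric monoidal functor, defined on singular manifolds and spaces of open embeddings, which turns a gluing along a collar into a relative tensor product and an increasing union into a colimit. Such a functor models the observables of a topological field theory with defects, and the two axioms express locality. One expects the functor to be determined by its values on the local models, and to be recovered from them by factorization homology.

Ayala, Francis, and Tanaka proved this for conically smooth singular manifolds in~\cite[Theorems~1.1 and~1.3]{aft}; the final form of their theory is in~\cite{local} and~\cite{strat}. Their proof is an induction over a handle-type decomposition, which they construct from tubular neighborhoods of strata. They point out in~\cite[\S1.1]{aft} that this method depends on smoothness in an essential way. Later work on the local-to-global principle keeps the hypothesis. For instance, the gluing and disk-extension theorems of Karlsson, Scheimbauer, and Walde~\cite{ksw} are proved for conically smooth spaces. In the topological category, the characterization is known when there are no singularities. That theorem is due to Ayala and Francis~\cite{af}, and its proof draws on the handle and smoothing theorems of Moise, Kirby--Siebenmann, and Quinn; see the account in~\cite{primer}.

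For topological singular manifolds, these geometric inputs are false. A locally flat submanifold need not have a normal microbundle~\cite{rs}. A stratum in the orbit space of a locally linear action need not have a mapping cylinder neighborhood of any kind; see~\cite{quinn} and~\cite[\S1.4]{hw}. Starting from Quinn's example, Volpe~\cite{volpe} exhibited a compact $C^0$ stratified space whose exit-path category is not finite, and which therefore has no conically smooth structure.

We prove that the characterization holds all the same. From now on, a \emph{singular manifold} is a second countable CS set in the sense of Siebenmann~\cite{sieb}: a filtered space locally homeomorphic to $\RR^i\times C(L)$, with $L$ compact. Nothing is asked of the transition maps, and $L$ need not itself be locally cone-like. The local models are called \emph{basics}. As in~\cite{aft}, a category of basics $\cB$ prescribes the allowed singularities and a tangential structure. It determines a symmetric monoidal quasi-category $\mfld(\cB)$, in which the finite disjoint unions of basics span a subcategory $\disk(\cB)$.

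\begin{theorem}\label{main}
Let $\cB$ be a category of basics for topological singular manifolds. Let $\cC^\ot$ be a symmetric monoidal quasi-category which has geometric realizations and sequential colimits, both preserved by $c\ot-$ for each $c\in\cC$. Then the factorization homology $\int_XA$ exists for every $\cB$-manifold $X$ and every $\disk(\cB)$-algebra $A$. Factorization homology and restriction are inverse equivalences
\[
\int\colon \Alg_{\disk(\cB)}(\cC^\ot)\rightleftarrows \bH(\mfld(\cB),\cC^\ot)\colon\rho
\]
between $\disk(\cB)$-algebras and homology theories.
\end{theorem}

The hypothesis on $\cC$ is also weaker than before. All small colimits are assumed in~\cite{aft}, and all sifted colimits in~\cite{strat}, whereas we use only the two kinds of colimit named in the axioms. The full statement, Theorem~\ref{characterization}, shows in addition that the axioms are equivalent to Weiss descent, and that excision need only be checked for gluings with one side an open subset of a basic.

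The geometric content of Theorem~\ref{main} is the following substitute for handle theory.

\begin{theorem}\label{intro-generation}
Every singular manifold lies in the smallest class which contains the empty space and the basics, and which is closed under collar-gluings and unions of increasing sequences of open subsets.
\end{theorem}

The proof does not look for a neighborhood of a whole stratum. It removes the lowest stratum one chart at a time. A chart $\RR^i\times C(L)$ maps properly to the half-space $\RR^i\times[0,\infty)$, and we cut along the preimage of a smooth hypersurface of that half-space. The cut passes through the stratum. Both the remainder and the collar then need one chart fewer to cover their lowest stratum. They are treated afresh as singular manifolds, so two cuts never have to be put in general position. The only differential topology involved takes place in smooth manifolds. In particular, we obtain the theorem of~\cite{af}, in its form for all second countable manifolds with the continuity axiom, without any structure theory for topological manifolds.

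Theorem~\ref{intro-generation} has an additive precursor in King's Mayer--Vietoris principle for CS sets; see~\cite{king} and~\cite[\S5.1]{friedman}. We borrow from it the induction on strata and the use of tubes of variable radius. That principle assumes a Mayer--Vietoris sequence for every pair of open sets. The multiplicative axioms say nothing about such a pair unless its intersection is a collar, and so the work here lies in producing collars.

Increasing unions cannot be omitted from Theorem~\ref{intro-generation}, even for compact spaces (Proposition~\ref{not-finite}). Nonetheless, the corresponding axiom is not needed to compute the value of a theory on a compact space.

\begin{theorem}\label{intro-compact}
With $\cB$ and $\cC^\ot$ as in Theorem~\ref{main}, let $H\colon\mfld(\cB)\to\cC$ be a symmetric monoidal functor which satisfies excision but is not assumed to be continuous. Then $\int_X\rho H\to H(X)$ is an equivalence for every compact $\cB$-manifold $X$.
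\end{theorem}

No coefficient systems are lost in passing to the topological category. We mark the objects of the conically smooth theory of~\cite{local} and~\cite{strat} with a superscript $\sm$.

\begin{theorem}\label{intro-smooth}
Each conically smooth category of basics $\cB$ is also a topological one, and there is a symmetric monoidal equivalence $\disk^{\sm}(\cB)\simeq\disk(\cB)$. If $\cC^\ot$ has sifted colimits and its tensor product preserves them, then restriction is an equivalence
\[
\bH(\mfld(\cB),\cC^\ot)\xrightarrow{\ \simeq\ }\bH(\mfld^{\sm}(\cB),\cC^\ot)~.
\]
\end{theorem}

Thus each homology theory of~\cite{strat} extends uniquely to the topological singular manifolds which carry the relevant tangential structure, whether or not they can be smoothed. The following are among the spaces to which our results apply.
\begin{itemize}
\item Topological stratified pseudomanifolds, and all second countable $C^0$ stratified spaces in the sense of~\cite{local}.
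\item Orbit spaces of locally linear actions of finite groups on topological manifolds.
\item Topological manifolds with a locally flat submanifold.
\end{itemize}
To spell out the last case, fix $k<n$. Let $\mfld^{\mathsf{top}}_{n,k}$ consist of the topological $n$-manifolds with a properly embedded locally flat $k$-submanifold. Let $\disk^{\mathsf{top}}_{n,k}$ be its full subcategory of finite disjoint unions of $\RR^n$ and $(\RR^k\subset\RR^n)$. The next statement involves no normal bundles and no restriction on dimensions.

\begin{cor}\label{flat}
For $\cC^\ot$ as in Theorem~\ref{main}, factorization homology is an equivalence $\Alg_{\disk^{\mathsf{top}}_{n,k}}(\cC^\ot)\simeq\bH(\mfld^{\mathsf{top}}_{n,k},\cC^\ot)$.
\end{cor}

We do not treat Quinn's homotopically stratified sets, which need not have cone-like charts, nor spaces of piecewise linear embeddings.

The paper is arranged as follows. Section~2 sets up singular manifolds, their structures, and their collar-gluings. Section~3 constructs factorization homology and proves Theorem~\ref{main}. Section~4 concerns compact spaces, and Section~5 makes the comparison with the conically smooth theory. Section~6 proves Theorem~\ref{intro-generation}. It uses no higher category theory and can be read directly after Section~2.

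\subsection{Conventions}\label{conventions}

We work with quasi-categories, following~\cite{topos} and~\cite{ha}. A topological or simplicial category is regarded as a quasi-category through its coherent nerve, and colimits of spaces are homotopy colimits. We write $\cP(\cD)$ for presheaves of spaces on $\cD$, and $y$ for the Yoneda embedding. Manifolds are second countable.

We will use Lurie's form of the Seifert--van Kampen theorem three times.

\begin{theorem}[{\cite[Theorem A.3.1]{ha}}]\label{svk}
Let $\chi$ be a functor from a small category $J$ to the poset of open subsets of a topological space $Y$. Suppose that for each $x\in Y$ the full subcategory $\{a\in J\mid x\in\chi(a)\}$ is weakly contractible. Then $\colim_{a\in J}\chi(a)\to Y$ is a weak homotopy equivalence.
\end{theorem}

\section{Topological singular manifolds}

In this section we define the geometric objects of the paper. The definitions follow the pattern of~\cite[\S2]{aft}, with the atlas removed.

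\subsection{Singular manifolds}

A \emph{filtered space} is a second countable, locally compact Hausdorff space $X$ with a locally bounded function $d\colon X\to\NN$ for which each set $\{d\leq i\}$ is closed. Such a space is metrizable. An \emph{embedding} of filtered spaces is an open embedding which preserves $d$.

For $L$ a compact filtered space, the cone $C(L)$ is the point-set pushout of $\ast\leftarrow\{0\}\times L\to[0,\infty)\times L$. Thus $C(\emptyset)=\ast$. For $M$ an $i$-manifold, we filter $M\times C(L)$ by
\[
d(u,\ast)=i~,\qquad d(u,[r,l])=i+1+d(l)\quad\text{for }r>0~.
\]
The \emph{core} of $M\times C(L)$ is $M=M\times\ast$, the locus where $d$ is least. The \emph{center} of $\RR^i\times C(L)$ is $(0,\ast)$.

\begin{definition}
A \emph{singular manifold} is a filtered space $X$ in which each point is the image of the center under some embedding $\RR^i\times C(L)\to X$, called a \emph{chart}. A \emph{basic} is a singular manifold isomorphic to some $\RR^i\times C(L)$. A \emph{disk} is a finite, possibly empty, disjoint union of basics.

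The topological category $\snglr$ has the singular manifolds as objects. Its morphism spaces are the sets $\Emb(X,Y)$ of embeddings, with the compact-open topology. It is symmetric monoidal under disjoint union. The basics and the disks span full subcategories $\bsc\subset\disk\subset\snglr$.
\end{definition}

For $x=(u,[r,l])\in\RR^i\times C(L)$ and $\lambda>0$, put $|x|=(|u|^2+r^2)^{1/2}$ and $\lambda x=(\lambda u,[\lambda r,l])$. The maps
\begin{equation}\label{shrink}
\sigma_s(x)=\frac{x}{1+s|x|}~,\qquad s\geq0~,
\end{equation}
form a path of self-embeddings which starts at the identity and fixes the center. The image of $\sigma_s$ is $\{|x|<1/s\}$. Since $L$ is compact, these images form a neighborhood basis of the center. It follows that an open subset of a singular manifold is a singular manifold.

We call an embedding an \emph{isotopy equivalence} if it is an equivalence in the quasi-category $\snglr$.

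\begin{lemma}\label{equivalences}
An embedding between disks is an isotopy equivalence if and only if it is bijective on components and carries cores into cores.
\end{lemma}

\begin{proof}
An isotopy equivalence is bijective on components. Corresponding components embed in each other, so they have the same minimum of $d$. Hence cores are carried into cores.

Conversely, let $e\colon U\to V$ be an embedding of basics which carries the core into the core. After a translation of $V$, it preserves centers. For large $s$ we have $\sigma_s(V)\subset e(U)$. Then $e'=e^{-1}\sigma_s\colon V\to U$ is an embedding which preserves centers, and $ee'$ is isotopic to the identity. By the same argument, $e'$ has a right inverse up to isotopy. So $e'$ is an equivalence, and therefore so is $e$.
\end{proof}

Let $U$ be a disk. Identify each component with some $\RR^i\times C(L)$, and let $c_1,\dots,c_k$ be the centers. For $O\subset X$ open, consider the open subset
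\[
\Emb_O(U,X)=\{e\mid e(c_1),\dots,e(c_k)\in O\}\subset\Emb(U,X)~.
\]

\begin{lemma}\label{centers}
The inclusion $\Emb(U,O)\subset\Emb_O(U,X)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Take a map of pairs $(D^n,\partial D^n)\to(\Emb_O(U,X),\Emb(U,O))$. Let $\sigma_s$ act on each component of $U$ by~(\ref{shrink}). Since $D^n$ is compact, the adjoint map $D^n\times U\to X$ carries $D^n\times\sigma_s(U)$ into $O$ for some $s$. Precomposition with $\sigma_t$, for $0\leq t\leq s$, is a homotopy of maps of pairs which ends in $\Emb(U,O)$.
\end{proof}

\subsection{Categories of basics}

A singular manifold $X$ determines the presheaf $\widehat X=\Emb(-,X)$ on $\bsc$. We identify presheaves with right fibrations. Basics are connected, so $X\mapsto\widehat X$ is symmetric monoidal for the coproduct on $\cP(\bsc)$.

\begin{definition}
A \emph{category of basics} is a right fibration $\cB\to\bsc$ with small fibers. The symmetric monoidal quasi-category of \emph{$\cB$-manifolds} is
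\[
\mfld(\cB)=\snglr\times_{\cP(\bsc)}\cP(\bsc)_{/\cB}~.
\]
Its objects lying over disks span $\disk(\cB)$. The quasi-category of \emph{$\disk(\cB)$-algebras} in $\cC^\ot$ is that of symmetric monoidal functors, $\Alg_{\disk(\cB)}(\cC^\ot)=\Fun^\ot(\disk(\cB),\cC)$.
\end{definition}

So a \emph{$\cB$-structure} on $X$ is a map $\widehat X\to\cB$, and a $\cB$-structure on $X\sqcup Y$ is one on $X$ together with one on $Y$. The quasi-category $\mfld(\cB)$ is essentially small. The projection $\mfld(\cB)\to\snglr$ is a right fibration, which gives an equivalence
\begin{equation}\label{slice}
\mfld(\cB)_{/X}\xrightarrow{\ \simeq\ }\snglr_{/X}
\end{equation}
for each $\cB$-manifold $X$. Through~(\ref{slice}), any diagram of singular manifolds over $X$ will be regarded as a diagram of $\cB$-manifolds. This applies in particular to the poset of open subsets of $X$.

\begin{example}\label{example-flat}
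Filter a locally flat pair $P^k\subset M^n$ by setting $d=k$ on $P$ and $d=n$ elsewhere. This is a singular manifold, with charts $\RR^n$ and $\RR^k\times C(S^{n-k-1})$. Let $\cB\subset\bsc$ be the full subcategory of basics which are such pairs. An open subset of such a pair is another, so $\cB\to\bsc$ is a right fibration, and $\mfld(\cB)\simeq\mfld^{\mathsf{top}}_{n,k}$. By Lemma~\ref{equivalences}, each object of $\cB$ is equivalent to one of the two standard charts. So $\disk(\cB)\simeq\disk^{\mathsf{top}}_{n,k}$.
\end{example}

\subsection{Collar-gluings}

As in~\cite{af} and~\cite{strat}, we record a gluing by a map to an interval.

\begin{definition}
A \emph{collar-gluing} of a singular manifold $X$ is a continuous map $f\colon X\to[-1,1]$ together with a homeomorphism $f^{-1}(-1,1)\cong(-1,1)\times N$ over $(-1,1)$, for some space $N$, under which $d$ does not depend on the first coordinate. We write $X=X_-\cup_{X_0}X_+$, where
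\[
X_-=f^{-1}[-1,1)~,\qquad X_0=f^{-1}(-1,1)~,\qquad X_+=f^{-1}(-1,1]~.
\]
A \emph{tube} is a singular manifold isomorphic to $O\times C(L)$, where $\RR^i\times C(L)$ is a basic and $O\subset\RR^i$ is open. A collar-gluing is \emph{elementary} if $X_-$ is a tube.
\end{definition}

Reparametrizing the collar gives isomorphisms $X_-\cong f^{-1}[-1,0)$ and $X_+\cong f^{-1}(0,1]$. A disjoint union is a collar-gluing with $N=\emptyset$.

\begin{definition}
A class $\cG$ of singular manifolds is \emph{saturated} if it is closed under isomorphism and has the following properties.
\begin{itemize}
\item[{\bf Basics:}] It contains $\emptyset$ and every basic.
\item[{\bf Gluing:}] If $X=X_-\cup_{X_0}X_+$ is an elementary collar-gluing with $X_-,X_0,X_+\in\cG$, then $X\in\cG$.
\item[{\bf Unions:}] If $X$ is the union of open subsets $W_1\subset W_2\subset\cdots$ which belong to $\cG$, then $X\in\cG$.
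\end{itemize}
\end{definition}

The next statement is a slightly sharper form of Theorem~\ref{intro-generation}. Its proof is given in \S\ref{cutting}.

\begin{theorem}\label{generation}
A saturated class contains every singular manifold.
\end{theorem}

\section{Homology theories}

In this section we prove Theorem~\ref{main}. We verify the axioms for a universal theory, valued in presheaves on disks, and then use Theorem~\ref{generation} twice: once to show that factorization homology exists, and once to show that there are no other homology theories. Fix a category of basics $\cB$ and a symmetric monoidal quasi-category $\cC^\ot$ satisfying the following condition.
\begin{itemize}
\item[$(\dagger)$] $\cC$ has geometric realizations and sequential colimits, and each functor $c\ot-$ preserves them.
\end{itemize}

\subsection{The bar construction of a collar-gluing}\label{interval}

We recall the simplicial object of~\cite[\S3.4]{aft}, which makes sense without smoothness. Consider the linearly ordered $1$-manifolds
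\[
I_{-1}=[-1,1]~,\qquad I_p=[-1,1)\sqcup(-1,1)^{\sqcup p}\sqcup(-1,1]\quad(p\geq0)~,
\]
with components ordered as written. They are the objects of a simplicial category $\cI$. A $k$-simplex of morphisms is a continuous $\Delta^k$-family of order-preserving open embeddings, all equal to the identity on one neighborhood of the two endpoints.

The families which induce a given map on components form a filtered union of singular complexes of convex sets, and this union is contractible. For $p,q\geq0$, the maps $\pi_0I_p\to\pi_0I_q$ which occur are the monotone maps that preserve the first and last elements. Hence there is an equivalence $\cI\simeq(\Delta^{\op})^\triangleright$, sending $I_p$ to its ordered set $[p]$ of gaps between consecutive components, and $I_{-1}$ to the cone point.

A collar-gluing $f$ of $X$ determines a simplicial functor $\cI\to\snglr$ with
\[
I_p\mapsto\sbar_p(f):=X_-\sqcup X_0^{\sqcup p}\sqcup X_+~,\qquad I_{-1}\mapsto X~.
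\]
A morphism $e$ acts by $e\times1_N$ on collars and by the identity on $f^{-1}(\pm1)$. This is an augmented simplicial object $\sbar_\bullet(f)\to X$. If $X$ is a $\cB$-manifold, it lifts to $\mfld(\cB)$ by~(\ref{slice}). A symmetric monoidal functor $H\colon\mfld(\cB)\to\cC$ carries it to the two-sided bar construction, and so gives a morphism
\begin{equation}\label{excision}
H(X_-)\underset{H(X_0)}\ot H(X_+)=\bigl|H(\sbar_\bullet(f))\bigr|\longrightarrow H(X)~.
\end{equation}

\begin{definition}[Homology theory]
A symmetric monoidal functor $H\colon\mfld(\cB)\to\cC$ satisfies \emph{excision} if~(\ref{excision}) is an equivalence for each collar-gluing of a $\cB$-manifold. It is \emph{continuous} if $\colim_nH(W_n)\to H(X)$ is an equivalence whenever $X$ is the union of open subsets $W_1\subset W_2\subset\cdots$. It is a \emph{homology theory} if it has both properties. These span the full subcategory $\bH(\mfld(\cB),\cC^\ot)\subset\Fun^\ot(\mfld(\cB),\cC)$.
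\end{definition}

We now restate excision in terms of open subsets of $X$. Let $\cK$ be the poset, under inclusion, of the nonempty subsets of $(-1,1)$ which are finite unions of compact intervals. For $K\in\cK$, put $X_K=X\smallsetminus f^{-1}K$.

If $K$ has $p+1$ components, choose an order-preserving homeomorphism $[-1,1]\smallsetminus K\cong I_p$ which is the identity near the endpoints. It induces an isomorphism $X_K\cong\sbar_p(f)$. These choices define a functor $(\cK^{\op})^\triangleright\to\cI$. They identify the cone of inclusions $(X_K\subset X)_{K\in\cK^{\op}}$ with the restriction of $\sbar_\bullet(f)\to X$ along $\pi_0\colon\cK^{\op}\to\Delta^{\op}$.

\begin{lemma}\label{cofinal}
The functor $\pi_0\colon\cK^{\op}\to\Delta^{\op}$ is cofinal. Consequently, a functor out of $\mfld(\cB)$ carries $\sbar_\bullet(f)\to X$ to a colimit diagram if and only if it carries $(X_K\subset X)_{K\in\cK^{\op}}$ to one.
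\end{lemma}

\begin{proof}
Fix $p\geq0$. By~\cite[Theorem 4.1.3.1]{topos}, we must show that the comma category $J$ of pairs $(K,\alpha\colon\pi_0K\to[p])$ is weakly contractible. Let $Y$ be the convex space of sequences $-1=t_0<t_1<\dots<t_{p+1}=1$. Let $\chi(K,\alpha)\subset Y$ consist of those $t$ for which each component $\kappa$ of $K$ lies in $(t_{\alpha(\kappa)},t_{\alpha(\kappa)+1})$. This set is open, convex, and nonempty, and $\chi$ is a functor on $J$.

For $t\in Y$, the pairs with $t\in\chi(K,\alpha)$ correspond to the $K\in\cK$ which avoid $t_1,\dots,t_p$. These form a nonempty poset closed under unions, which is weakly contractible. Theorem~\ref{svk} gives $|J|\simeq\colim_J\chi\simeq Y\simeq\ast$.
\end{proof}

\subsection{Presheaves on disks}

For a small symmetric monoidal quasi-category $\cD$, give $\cP(\cD)$ the Day convolution product. It preserves colimits in each variable, and $y$ is symmetric monoidal~\cite[Corollary 4.8.1.12]{ha}. The inclusion $j\colon\disk(\cB)\to\mfld(\cB)$ induces a symmetric monoidal functor $j_!$ on presheaves. Its right adjoint $j^\ast$ is lax symmetric monoidal, and the unit and counit are monoidal transformations~\cite[Corollary 7.3.2.7]{ha}. We obtain a lax symmetric monoidal functor
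\[
\EE=j^\ast y\colon\mfld(\cB)\to\cP(\disk(\cB))~,\qquad\EE_X(U)=\Map_{\mfld(\cB)}(U,X)~.
\]
The next two results are known for manifolds without singularities; see~\cite{knk}, \cite{krk}, and the survey~\cite{kupers}. The use of Theorem~\ref{svk} for such purposes goes back to~\cite[\S5.5.2]{ha}.

\begin{definition}
A \emph{complete Weiss cover} of $X$ is an order-preserving map $a\mapsto O_a$, from a poset $J$ to the open subsets of $X$, such that $\{a\mid S\subset O_a\}$ is cofiltered for each finite subset $S\subset X$. (Cofiltered posets are nonempty.) A functor out of $\mfld(\cB)$ satisfies \emph{descent} if it carries the cone $(O_a\subset X)_{a\in J}$ to a colimit diagram, for each complete Weiss cover of each $\cB$-manifold.
\end{definition}

\begin{example}\label{covers}
The following are complete Weiss covers of $X$.
\begin{enumerate}
\item An increasing sequence of open subsets with union $X$.
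\item The family $(X_K)_{K\in\cK^{\op}}$ of a collar-gluing. Indeed, the $K$ which avoid $f(S)$ form a nonempty collection closed under unions.
\item The poset $\sD(X)$ of open subsets which are disks. Indeed, each neighborhood of $S$ contains a disjoint union of charts centered at the points of $S$.
\end{enumerate}
\end{example}

\begin{prop}\label{descent}
The functor $\EE$ satisfies descent.
\end{prop}

\begin{proof}
Let $(O_a)$ be a complete Weiss cover of $X$, and let $U\in\disk(\cB)$. An embedding $e\colon U\to X$ lies in $\Emb_{O_a}(U,X)$ exactly when $O_a$ contains the finite set $\{e(c_1),\dots,e(c_k)\}$. Lemma~\ref{centers} and Theorem~\ref{svk} therefore give
\[
\colim_a\Emb(U,O_a)\simeq\colim_a\Emb_{O_a}(U,X)\simeq\Emb(U,X)~.
\]
Since $\mfld(\cB)\to\snglr$ is a right fibration, $\EE_{O_a}(U)$ is the base change of $\Emb(U,O_a)$ along $\EE_X(U)\to\Emb(U,X)$. Colimits of spaces are stable under base change, so $\colim_a\EE_{O_a}(U)\simeq\EE_X(U)$.
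\end{proof}

\begin{cor}\label{monoidal}
The functor $\EE$ is symmetric monoidal.
\end{cor}

\begin{proof}
Because $j$ is fully faithful, the unit gives a monoidal equivalence $y\simeq\EE\circ j$. So $\EE$ preserves the monoidal unit, and the structure map $\EE_X\ot\EE_Y\to\EE_{X\sqcup Y}$ is an equivalence when $X$ and $Y$ are disks. In general, $(D,D')\mapsto D\sqcup D'$ is a complete Weiss cover of $X\sqcup Y$ indexed by $\sD(X)\times\sD(Y)$. By Proposition~\ref{descent}, the structure map for $(X,Y)$ is the colimit of those for the pairs $(D,D')$.
\end{proof}

Let $\cP_0(\cD)\subset\cP(\cD)$ be the smallest full subcategory which contains the representables and is closed under geometric realizations and sequential colimits. It is closed under Day convolution, since that product preserves representables and preserves colimits in each variable.

\begin{prop}\label{small}
For each $\cB$-manifold $X$, the presheaf $\EE_X$ belongs to $\cP_0(\disk(\cB))$.
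\end{prop}

\begin{proof}
Let $\cG$ be the class of singular manifolds for which this holds with every $\cB$-structure. It contains the disks, whose presheaves are representable. It is closed under increasing unions by Proposition~\ref{descent}. For a collar-gluing $f$ of $X$, Proposition~\ref{descent} and Lemma~\ref{cofinal} give $\EE_X\simeq|\EE_{\sbar_\bullet(f)}|$. If $X_-,X_0,X_+\in\cG$, each term of this simplicial object lies in $\cP_0(\disk(\cB))$ by Corollary~\ref{monoidal}. So $\cG$ is saturated, and Theorem~\ref{generation} applies.
\end{proof}

\subsection{Factorization homology}

The quasi-category $\cP_0(\cD)$ has the following universal property, by~\cite[Proposition 5.3.6.2]{topos} and~\cite[Proposition 4.8.1.10]{ha}. For $\cC^\ot$ satisfying $(\dagger)$, restriction along $y$ is an equivalence from the symmetric monoidal functors $\cP_0(\cD)\to\cC$ which preserve geometric realizations and sequential colimits to $\Fun^\ot(\cD,\cC)$. Write $A\mapsto\overline A$ for its inverse.

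\begin{lemma}\label{all-colimits}
If a colimit diagram in $\cP(\cD)$ lies in $\cP_0(\cD)$, then $\overline A$ carries it to a colimit diagram in $\cC$.
\end{lemma}

\begin{proof}
For $F\in\cP_0(\cD)$ and $c\in\cC$ there is a natural map
\[
\Map_\cC(\overline A(F),c)\longrightarrow\Map_{\cP(\cD)}\bigl(F,\Map_\cC(A(-),c)\bigr)~.
\]
It is an equivalence for $F$ representable. Both sides turn geometric realizations and sequential colimits in $F$ into limits, so it is an equivalence for all $F\in\cP_0(\cD)$. The right side turns every colimit in $\cP(\cD)$ into a limit.
\end{proof}

\begin{definition}[Factorization homology]
For $A$ a $\disk(\cB)$-algebra, define $\int A=\overline A\circ\EE$. By Corollary~\ref{monoidal} and Proposition~\ref{small}, this is a symmetric monoidal functor $\mfld(\cB)\to\cC$.
\end{definition}

Apply Lemma~\ref{all-colimits} to the canonical presentation of $\EE_X$ by representables. We find that
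\begin{equation}\label{formula}
\int_XA\simeq\colim\bigl(\disk(\cB)_{/X}\to\disk(\cB)\xrightarrow{A}\cC\bigr)~.
\end{equation}
So this colimit exists, and our definition is the usual left Kan extension of~\cite{aft} and~\cite{strat}.

Let $\rho\colon\Fun^\ot(\mfld(\cB),\cC)\to\Alg_{\disk(\cB)}(\cC^\ot)$ be restriction. The equivalence $y\simeq\EE\circ j$ gives $A\simeq\rho\int A$, naturally in $A$.

In the other direction, the counit $j_!\EE=j_!j^\ast y\to y$ is a monoidal transformation between symmetric monoidal functors $\mfld(\cB)\to\cP_0(\mfld(\cB))$. It is an equivalence on disks. For $H\in\Fun^\ot(\mfld(\cB),\cC)$, the universal property identifies $\overline H\circ j_!$ with $\overline{\rho H}$. Composing the counit with $\overline H$ therefore gives a monoidal transformation
\begin{equation}\label{counit}
\varepsilon\colon\int\rho H\longrightarrow H~,
\end{equation}
which is natural in $H$ and is an equivalence on disks.

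\subsection{The characterization}

\begin{theorem}[Characterization of homology theories]\label{characterization}
For a symmetric monoidal functor $H\colon\mfld(\cB)\to\cC$, the following are equivalent.
\begin{enumerate}
\item The transformation $\varepsilon\colon\int\rho H\to H$ is an equivalence.
\item $H$ satisfies descent.
\item $H$ is a homology theory.
\item $H$ is continuous, and~(\ref{excision}) is an equivalence for each elementary collar-gluing.
\end{enumerate}
These conditions hold for $H=\int A$, for every $\disk(\cB)$-algebra $A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{descent} and Lemma~\ref{all-colimits}, every $\int A$ satisfies descent. In particular (1) implies (2). Example~\ref{covers} and Lemma~\ref{cofinal} show that (2) implies (3), and (3) contains (4).

Assume (4). Let $\cG$ be the class of singular manifolds $X$ such that $\varepsilon_X$ is an equivalence for every $\cB$-structure on $X$. It contains the disks. It is closed under increasing unions, because $\int\rho H$ and $H$ are both continuous. It is closed under finite disjoint unions, because $\varepsilon$ is monoidal.

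Let $f$ be an elementary collar-gluing of $X$ with $X_-,X_0,X_+\in\cG$. Then each $\sbar_p(f)$ belongs to $\cG$. Both functors satisfy excision for $f$, so $\varepsilon_X$ is the geometric realization of the equivalences $\varepsilon_{\sbar_p(f)}$. Thus $X\in\cG$. The class $\cG$ is saturated, and Theorem~\ref{generation} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{flat}]
Existence is~(\ref{formula}). By Theorem~\ref{characterization}, the functor $\int$ takes values in homology theories, and on these $\varepsilon$ is a natural equivalence from $\int\rho$ to the identity. We saw above that $\rho\int$ is equivalent to the identity. The corollary is the case of Example~\ref{example-flat}.
\end{proof}

\section{Compact singular manifolds}

In this section we examine the role of the continuity axiom. A compact conically smooth space is built from basics by finitely many collar-gluings, so excision determines the value of a theory on it. We show that in the topological category the first statement fails while the second remains true.

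\subsection{Failure of finite presentations}

A quasi-category is \emph{finite} if it is obtained from $\emptyset$, $\Delta^0$, and $\Delta^1$ by finitely many pushouts. Volpe proves in~\cite[\S4]{volpe} that there is a compact $C^0$ stratified space whose exit-path category is not finite. A compact $C^0$ stratified space is a singular manifold, with $d(x)$ the dimension at $x$ of the stratum through $x$. Each of its points is the center of a chart $\RR^i\times C(Z)$ in which $Z$ is again a compact $C^0$ stratified space~\cite[Lemma 2.2.2]{local}.

\begin{prop}\label{not-finite}
There is a compact singular manifold which cannot be obtained from $\emptyset$ and the basics by finitely many collar-gluings.
\end{prop}

\begin{proof}
Among the compact $C^0$ stratified spaces with $\exit(X)$ not finite, choose $X$ with the least maximum of $d$. For each chart $\RR^i\times C(Z)$ as above, $\exit(Z)$ is finite by minimality. Hence so is $\exit(\RR^i\times C(Z))\simeq\exit(Z)^\triangleleft$; see~\cite[\S3]{volpe} for this equivalence.

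Any open basic $U\subset X$ contains such a chart about its center. By Lemma~\ref{equivalences} the inclusion is a stratified homotopy equivalence, so $\exit(U)$ is finite. By~\cite[Theorem A.7.1]{ha}, for open subsets $V,W\subset X$, the quasi-category $\exit(V\cup W)$ is the pushout of $\exit(V)$ and $\exit(W)$ along $\exit(V\cap W)$. So each open subset of $X$ built from basics by finitely many collar-gluings has a finite exit-path category. Thus $X$ is not among them.
\end{proof}

\subsection{Excision without continuity}

An \emph{exhaustion} of $X$ is an increasing sequence of relatively compact open subsets with union $X$. Call $X$ \emph{tame} if it has an exhaustion $(W_n)$ in which each inclusion $W_n\subset X$ is an isotopy equivalence. Compact singular manifolds are tame. So are basics, by~(\ref{shrink}). The following result therefore includes Theorem~\ref{intro-compact}.

\begin{theorem}\label{tame}
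Let $\cC^\ot$ satisfy $(\dagger)$, and let $H\colon\mfld(\cB)\to\cC$ be a symmetric monoidal functor which satisfies excision. Then $\varepsilon_X\colon\int_X\rho H\to H(X)$ is an equivalence for each tame $\cB$-manifold $X$.
\end{theorem}

\begin{proof}
View $\varepsilon$ as a functor $\mfld(\cB)\to\Fun(\Delta^1,\cC)$. For any $\cB$-manifold $X$, put
\[
\varepsilon^{\mathsf c}_X=\colim_W\varepsilon_W~,
\]
where $W$ runs over the poset of relatively compact open subsets of $X$. Every exhaustion is cofinal in this poset, so the colimit exists. If $X$ is tame then $\varepsilon^{\mathsf c}_X\simeq\varepsilon_X$. Let $\cG$ be the class of singular manifolds $X$ such that $\varepsilon^{\mathsf c}_X$ is an equivalence for every $\cB$-structure. By Theorem~\ref{generation}, it is enough to show that $\cG$ is saturated.

The class $\cG$ contains $\emptyset$ and the basics, since these are tame disks. If $X$ is an increasing union of open subsets $V_m$, the indexing poset for $X$ is the increasing union of those for the $V_m$. So $\varepsilon^{\mathsf c}_X\simeq\colim_m\varepsilon^{\mathsf c}_{V_m}$, and $\cG$ is closed under increasing unions. Condition $(\dagger)$ gives $\varepsilon^{\mathsf c}_{X\sqcup Y}\simeq\varepsilon^{\mathsf c}_X\ot\varepsilon^{\mathsf c}_Y$, so $\cG$ is closed under finite disjoint unions.

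Let $f$ be a collar-gluing of $X$ with $X_-,X_0,X_+\in\cG$. Then every $X_K$ belongs to $\cG$. Write $I=(-\frac12,\frac12)$. Choose an exhaustion $(W'_n)$ of $X$, and let $N_n\subset N$ be the projection of $W'_n\cap f^{-1}I$. This is open and relatively compact in $N$. So the sets $W_n=W'_n\cup(I\times N_n)$ form an exhaustion of $X$, and $W_n\cap f^{-1}I=I\times N_n$.

Truncating $2f$ to $[-1,1]$ gives a collar-gluing of each $W_n$. Apply excision for $\int\rho H$ and for $H$, in the form of Lemma~\ref{cofinal}. With $K$ running over the members of $\cK^{\op}$ contained in $I$, we obtain
\[
\varepsilon^{\mathsf c}_X\simeq\colim_n\colim_K\varepsilon_{W_n\cap X_K}\simeq\colim_K\colim_n\varepsilon_{W_n\cap X_K}~.
\]
It remains to show, for fixed $K$, that $\colim_n\varepsilon_{W_n\cap X_K}$ is an equivalence.

Let $K_n$ be the closed $\delta_n$-neighborhood of $K$, where $\delta_n>0$ decreases to $0$. Take $\delta_1$ so small that $K_1$ lies in $I$ and has as many components as $K$. The inclusion $W_n\cap X_{K_n}\subset W_n\cap X_K$ comes from an equivalence in $\cI$, so it is an isotopy equivalence. The sets $W_n\cap X_{K_n}$ form an exhaustion of $X_K$. Therefore
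\[
\colim_n\varepsilon_{W_n\cap X_K}\simeq\colim_n\varepsilon_{W_n\cap X_{K_n}}\simeq\varepsilon^{\mathsf c}_{X_K}~,
\]
which is an equivalence because $X_K\in\cG$.
\end{proof}

\section{Comparison with the conically smooth theory}

In this section we prove Theorem~\ref{intro-smooth}. We show that smooth disks and topological disks in a conically smooth space form equivalent quasi-categories, because both are localizations of the same poset.

\subsection{Localizing a poset of disks}

Let $\fb$ be a collection of open basics in a singular manifold $X$, such that each point of $X$ lies in the core of arbitrarily small members of $\fb$. Let $\sD_\fb(X)$ be the poset of finite disjoint unions of members of $\fb$.

The conically smooth form of the next result is stated in~\cite[\S2]{strat} and proved in full in~\cite{ksw}; Arakawa~\cite{arakawa} treats the unstratified case. We adapt the method of these proofs, which needs only Lemmas~\ref{equivalences} and~\ref{centers} as geometric input.

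\begin{prop}\label{localization}
The functor $\sD_\fb(X)\to\disk_{/X}$ is a localization at the inclusions which are isotopy equivalences.
\end{prop}

\begin{proof}
Let $R_n(X)$ be the poset whose objects are the chains $D_0\subset\dots\subset D_n$ in $\sD_\fb(X)$ and whose morphisms are the termwise isotopy equivalences. There are natural maps of spaces
\[
\theta_n\colon|R_n(X)|\longrightarrow\Map(\Delta^n,\disk_{/X})~.
\]
The simplicial space $|R_\bullet(X)|$ is the Rezk nerve of $\sD_\fb(X)$ relative to the isotopy equivalences. By~\cite[Theorem 3.8]{mg}, the complete Segal space it generates is the localization. So it suffices to prove that each $\theta_n$ is an equivalence. We do this by induction on $n$, for all $X$ and $\fb$ at once.

The map $\theta_0$ lies over the maximal subgroupoid of $\disk$. On fibers over a disk $U$, it is
\begin{equation}\label{fibers}
\colim_{D\in R_0(X)}\Emb^\simeq(U,D)\longrightarrow\Emb(U,X)~,
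\end{equation}
where $\Emb^\simeq$ denotes the space of isotopy equivalences. Let $\chi(D)\subset\Emb_D(U,X)$ consist of those $e$ for which each component of $D$ contains exactly one point $e(c_m)$, and contains it in its core. The number $d(e(c_m))$ does not depend on $e$, so this condition depends only on which components of $D$ contain the points $e(c_m)$. Hence $\chi(D)$ is open and closed in $\Emb_D(U,X)$.

By Lemma~\ref{equivalences}, $\chi$ is a functor on $R_0(X)$, and $\chi(D)\cap\Emb(U,D)=\Emb^\simeq(U,D)$. By Lemma~\ref{centers}, the inclusion $\Emb^\simeq(U,D)\subset\chi(D)$ is then a weak equivalence. For fixed $e$, the subposet $\{D\in R_0(X)\mid e\in\chi(D)\}$ is cofiltered, by the hypothesis on $\fb$. Theorem~\ref{svk} shows that~(\ref{fibers}) is an equivalence.

Let $n>0$. The last-term functor $R_n(X)\to R_0(X)$ is the coCartesian fibration classified by $D\mapsto R_{n-1}(D)$, where $D$ is equipped with the members of $\fb$ which it contains. So $|R_n(X)|\simeq\colim_D|R_{n-1}(D)|$. The fiber over $D$ of the last-vertex map $\Map(\Delta^n,\disk_{/X})\to\Map(\Delta^0,\disk_{/X})$ is $\Map(\Delta^{n-1},\disk_{/D})$. Since $\theta_0$ is an equivalence, the total space is the colimit of these fibers over $D\in R_0(X)$. Thus $\theta_n$ is the colimit of the maps $\theta_{n-1}$ for the various $D$, and these are equivalences by induction.
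\end{proof}

\subsection{Conical smoothness as a tangential structure}

Let $\snglr^{\sm}$ be the quasi-category of second countable conically smooth stratified spaces of~\cite{local}. Forgetting the atlas, and filtering by the dimension of strata, gives a symmetric monoidal functor $\snglr^{\sm}\to\snglr$ which preserves basics. We use two results from the smooth theory.
\begin{enumerate}
\item[(a)] Let $X$ be conically smooth, and let $\fb$ consist of the images of its conically smooth charts. Then $\sD_\fb(X)\to\disk^{\sm}_{/X}$ is a localization at the inclusions which are bijective on components and carry cores into cores. This is the localization theorem of~\cite{strat} and~\cite{ksw}, with the equivalences among basics identified by~\cite[Theorem 4.3.1]{local}.
\item[(b)] If $\cC^\ot$ has sifted colimits preserved by its tensor product, then left Kan extension and restriction are inverse equivalences between $\Alg_{\disk^{\sm}(\cB)}(\cC^\ot)$ and $\bH(\mfld^{\sm}(\cB),\cC^\ot)$. This is the main theorem of~\cite{strat}.
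\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{intro-smooth}]
By (a), Lemma~\ref{equivalences}, and Proposition~\ref{localization}, the functor
\begin{equation}\label{same-disks}
\disk^{\sm}_{/X}\longrightarrow\disk_{/X}
\end{equation}
is an equivalence for each conically smooth $X$. On connected objects it restricts to an equivalence $\bsc^{\sm}_{/X}\simeq\bsc_{/X}$. A functor which induces equivalences on all slices is equivalent to a right fibration. So $v\colon\bsc^{\sm}\to\bsc$ is a right fibration, and hence so is the composite $\cB\to\bsc^{\sm}\to\bsc$.

Composition with $v$ is a coproduct-preserving functor $\cP(\bsc^{\sm})\to\cP(\bsc)$. We have just seen that it carries $\bsc^{\sm}_{/X}$ to $\widehat X$, naturally in $X$. It therefore induces a symmetric monoidal functor $u\colon\mfld^{\sm}(\cB)\to\mfld(\cB)$.

The restriction $\disk^{\sm}(\cB)\to\disk(\cB)$ of $u$ is an equivalence on slices, by~(\ref{slice}) and~(\ref{same-disks}), so it too is a right fibration. On connected objects it is the identity of $\cB$. On both sides an equivalence of disks is bijective on components, so both maximal subgroupoids are $\coprod_k(\cB^\simeq)^k_{h\Sigma_k}$. A right fibration which is an equivalence on maximal subgroupoids is an equivalence. This proves the first assertion.

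By~(\ref{formula}) and~(\ref{same-disks}), the functor $(\int A)\circ u$ is left Kan extended from $\disk^{\sm}(\cB)$, and so it is a homology theory by (b). In view of Theorem~\ref{main}, restriction along $u$ thus preserves homology theories. Under the equivalences of Theorem~\ref{main} and (b), it corresponds to restriction of algebras along $\disk^{\sm}(\cB)\simeq\disk(\cB)$. It is therefore an equivalence.
\end{proof}

\section{Geometric topology of singular manifolds}\label{cutting}

In this section we prove Theorem~\ref{generation}. Nothing from Sections 3 through 5 is used. Throughout, $\cG$ is a saturated class.

\subsection{Smooth hypersurfaces}\label{bicollars}

We first recall a form of the tubular neighborhood theorem; see~\cite[Chapter 4]{hirsch}. Let $Q$ be a smooth manifold, possibly with boundary. Let $\Sigma\subset Q$ be a properly embedded smooth hypersurface, transverse to $\partial Q$, with $\partial\Sigma=\Sigma\cap\partial Q$. Suppose that $Q\smallsetminus\Sigma$ is the disjoint union of open sets $Q_-$ and $Q_+$, each with frontier $\Sigma$. Then any neighborhood of $\Sigma$ contains the image of a closed embedding
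\[
c\colon[-1,1]\times\Sigma\longrightarrow Q
\]
with the following properties: it is the inclusion on $\{0\}\times\Sigma$; it is open on $(-1,1)\times\Sigma$; it carries negative times into $Q_-$ and positive times into $Q_+$; and $c^{-1}\partial Q=[-1,1]\times\partial\Sigma$. (One flows along a vector field which is transverse to $\Sigma$ and tangent to $\partial Q$. The embedding is closed if the flow segments have length at most $1$ in a complete metric.)

Define $\varphi\colon Q\to[-1,1]$ to be $t$ at the point $c(t,z)$, and to be $\pm1$ on the rest of $Q_\pm$. This is continuous, being so on each of the closed sets $c([-1,1]\times\Sigma)$ and $Q\smallsetminus c((-1,1)\times\Sigma)$. We call $\varphi$ the \emph{collar function} of $c$.

\subsection{Tubes}

The first lemma is the usual handle induction, as in~\cite{af}, with a cone factor carried along.

\begin{lemma}\label{tubes}
Every tube belongs to $\cG$.
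\end{lemma}

\begin{proof}
Fix a basic $\RR^i\times C(L)$. For a smooth $k$-manifold $M$ without boundary, with $k\leq i$, consider the singular manifold $F(M)=M\times\RR^{i-k}\times C(L)$. We show that $F(M)\in\cG$, by induction on $k$. The case $k=i$ gives the lemma.

If $k=0$, then $F(M)$ is a countable disjoint union of basics. Adjoining one basic is an elementary collar-gluing with empty collar. So the finite unions belong to $\cG$ by {\bf Gluing}, and the infinite ones by {\bf Unions}.

Let $k>0$. A proper Morse function $M\to[0,\infty)$ presents $M$ as an increasing union of interiors of compact manifolds $W$, each built from $\emptyset$ by attaching finitely many handles. By {\bf Unions}, it suffices to show that $F(\operatorname{int}W)\in\cG$. We induct on the number of handles.

Suppose that $W$ is obtained from $W'$ by attaching $D^a\times D^{k-a}$. The hypersurface $\Sigma=S^{a-1}\times\operatorname{int}D^{k-a}$, which is empty if $a=0$, divides $\operatorname{int}W$ into the interior of the handle and $\operatorname{int}W'$. A collar function for $\Sigma$ gives a collar-gluing of $X=F(\operatorname{int}W)$ with
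\[
X_-\cong\RR^i\times C(L)~,\qquad X_0\cong F(\Sigma)~,\qquad X_+\cong F(\operatorname{int}W')~.
\]
This gluing is elementary. The first piece is a basic, the second belongs to $\cG$ by induction on $k$, and the third by induction on the number of handles.
\end{proof}

Let $T=O\times C(L)$ be a tube, and put $Q=O\times[0,\infty)$. The projection
\[
q\colon T\to Q~,\qquad(u,[r,l])\mapsto(u,r)~,
\]
is proper because $L$ is compact, and so it is a closed map. For an open subset $V\subset T$, the set
\[
\Omega_V=Q\smallsetminus q(T\smallsetminus V)
\]
is therefore open. It satisfies $q^{-1}\Omega_V\subset V$, and it contains $(O\cap V)\times\{0\}$.

For a continuous real function $g$ on an open subset of $O$, put $T_g=q^{-1}\{(u,r)\mid r<g(u)\}$. The substitution $r\mapsto r/(g(u)-r)$ is an isomorphism
\begin{equation}\label{radius}
T_g\cong\{g>0\}\times C(L)~.
\end{equation}
So $T_g$ is a tube with core $\{g>0\}$.

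\begin{lemma}\label{restrict}
Let $T$ be a tube with core $O$. Each open subset $V\subset T$ contains an open tube with core $O\cap V$.
\end{lemma}

\begin{proof}
By a partition of unity, there is a continuous $g\colon O\cap V\to(0,\infty)$ with $\{u\}\times[0,g(u)]\subset\Omega_V$ for all $u$. Take $T_g$.
\end{proof}

\subsection{Cutting through a stratum}

The next lemma is the main step. It imposes no condition on $X$ outside a single tube.

\begin{lemma}\label{cut}
Let $X$ be a singular manifold, and let $T\subset X$ be an open tube with core $O$. Let $A\subset O$ be a subset which is closed in $X$. Then there is an elementary collar-gluing of $X$ with $X_+\cap A=\emptyset$.
\end{lemma}

\begin{proof}
Write $T=O\times C(L)$ with $O\subset\RR^i$ open, and let $q\colon T\to Q$ be as above. Since $X$ is normal, there is an open set $V\supset A$ whose closure $\overline V$ in $X$ lies in $T$.

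We begin by choosing a hypersurface in $Q$. The sets $A$ and $O\smallsetminus V$ are disjoint and closed in $O$. Choose a smooth function $\psi\colon O\to[0,1]$ equal to $1$ on $A$ and to $0$ on $O\smallsetminus V$. By Sard's theorem, it has a regular value $b\in(0,1)$. The set $P=\{\psi\geq b\}$ is closed in $O$ and lies in $V$. By a partition of unity, there is a smooth $\delta\colon O\to(0,\infty)$ with $\{u\}\times[0,\delta(u)]\subset\Omega_V$ for all $u\in P$. Put
\[
g=\delta\cdot(\psi-b)~,\qquad h(u,r)=r-g(u)~.
\]
We have $\partial h/\partial r=1$. At a zero of $g$ we have $dg=\delta\,d\psi\neq0$. So $0$ is a regular value both of $h$ and of its restriction to $\partial Q$. The hypersurface $\Sigma=h^{-1}(0)$, with $Q_-=\{h<0\}$ and $Q_+=\{h>0\}$, is therefore as in \S\ref{bicollars}. Since $\{g\geq0\}=P$ and $g\leq\delta$, we have
\[
A\times\{0\}\subset Q_-~,\qquad Q_-\cup\Sigma\subset\Omega_V~.
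\]
Choose $c\colon[-1,1]\times\Sigma\to Q$ with image in $\Omega_V\smallsetminus(A\times\{0\})$, and let $\varphi$ be its collar function. Then $\varphi=-1$ on $A\times\{0\}$, and $\varphi=1$ outside $\Omega_V$.

The function $\varphi q\colon T\to[-1,1]$ equals $1$ on $T\smallsetminus V$. Extend it by $1$ to a function $f$ on $X$. This is continuous on each of the open sets $T$ and $X\smallsetminus\overline V$, which cover $X$. Also $f=-1$ on $A$.

Next we trivialize $f$ over $(-1,1)$. The space $T$ is the point-set pushout of $\partial Q\leftarrow\partial Q\times L\to Q\times L$. Likewise, for $Y\subset Q$ open or closed, $q^{-1}Y$ is the pushout of
\[
Y\cap\partial Q\longleftarrow(Y\cap\partial Q)\times L\longrightarrow Y\times L~.
\]
This description depends only on the pair $(Y,Y\cap\partial Q)$, and it commutes with taking the product with the locally compact space $(-1,1)$. Now $c$ identifies the pair $(-1,1)\times(\Sigma,\partial\Sigma)$ with $(Y,Y\cap\partial Q)$, for $Y=\varphi^{-1}(-1,1)$. It therefore induces a homeomorphism over $(-1,1)$,
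\[
(-1,1)\times q^{-1}\Sigma\xrightarrow{\ \cong\ }f^{-1}(-1,1)~,\qquad(t,[z,l])\mapsto[c(t,z),l]~.
\]
The value of $d$ at this point is $i$ if $z\in\partial\Sigma$, and $i+1+d(l)$ otherwise. It does not depend on $t$.

So $f$ is a collar-gluing, and $X_+$ misses $A$. Finally, $X_-\cong f^{-1}[-1,0)=q^{-1}Q_-=T_g$, which is a tube by~(\ref{radius}).
\end{proof}

\subsection{Proof of Theorem~\ref{generation}}

Every singular manifold is an increasing union of relatively compact open subsets, and $d$ is bounded on each of these. By {\bf Unions}, we may fix $n$ and consider only singular manifolds with $d\leq n$. We prove the following statement by descending induction on $i$.
\begin{itemize}
\item[$(\mathrm P_i)$] Every singular manifold $X$ with $i\leq d\leq n$ belongs to $\cG$.
\end{itemize}
The statement $(\mathrm P_{n+1})$ says that $\emptyset\in\cG$, and $(\mathrm P_0)$ is what we want. Assume $(\mathrm P_{i+1})$. For $X$ as in $(\mathrm P_i)$, the stratum $S(X)=d^{-1}(i)$ is closed in $X$. Say that $X$ has \emph{width at most $m$} if there are open tubes $T_1,\dots,T_m\subset X$ whose cores $O_1,\dots,O_m$ have union $S(X)$. In that case $O_a=T_a\cap S(X)$.

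We show by induction on $m$ that every $X$ of width at most $m$ belongs to $\cG$. If $m=0$, then $S(X)$ is empty and $(\mathrm P_{i+1})$ applies. If $m>0$, the set
\[
A=S(X)\smallsetminus(T_1\cup\dots\cup T_{m-1})
\]
is closed in $X$ and lies in $O_m$. Lemma~\ref{cut} gives an elementary collar-gluing $X=X_-\cup_{X_0}X_+$ with $X_+\cap A=\emptyset$.

Let $W$ be either $X_+$ or its open subset $X_0$. Since $W$ misses $A$, its stratum $S(W)$ is the union of the sets $O_a\cap W$ with $a<m$. By Lemma~\ref{restrict}, applied to $T_a\cap W\subset T_a$, each of these is the core of an open tube in $W$. So $W$ has width at most $m-1$, and $W\in\cG$. Also $X_-\in\cG$, by Lemma~\ref{tubes}. Hence $X\in\cG$ by {\bf Gluing}.

Now let $X$ be arbitrary as in $(\mathrm P_i)$, and let $W\subset X$ be open and relatively compact. The compact set $\overline W\cap S(X)$ is covered by the cores of finitely many charts centered at points of $S(X)$. Lemma~\ref{restrict}, applied to these charts, shows that $W$ has finite width. So $W\in\cG$. Since $X$ is the union of an increasing sequence of such $W$, it belongs to $\cG$ by {\bf Unions}. This proves $(\mathrm P_i)$, and with it the theorem. \qed

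\end{document}
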